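\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{The least mean number of channel states for repeat-until-success controlled teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal repeat-until-success controlled teleportation}
\institute{}
\maketitle

\begin{abstract}
We examine the repeatable controlled teleportation protocol of Zhang et al.\ (arXiv:1807.11635). Its mean consumption of cluster states is shown to be optimal for one qubit, but not for long messages. A new protocol is presented in which a failed attempt preserves the remaining entanglement as well as the input. It applies to any pure channel state, with any number of controllers, whose minimum cut is unique and has a non-flat Schmidt spectrum. It sends a $d$-level system with unit fidelity from $(\ln d+\frac12\ln\ln d+O(1))/H$ copies on average, where $H$ is the entropy of that cut. We prove a matching lower bound for all adaptive LOCC protocols. For non-lattice spectra we find the constant term too, so the optimum is determined up to $o(1)$ copies. When there is one controller and the two cuts tie, we find the exact coefficient of a $\sqrt{\ln d}$ correction.
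\end{abstract}

\section{Review and Analysis of Zhang's repeatable controlled teleportation protocol \cite{Zhang}}

Zhang et al.\ \cite{Zhang} repaired the scheme of Ram\'irez et al.\ \cite{Ramirez} with an idea of Roa and Groiseau \cite{Roa}, so that a failed attempt does not destroy the input. Their channel state is
\begin{equation}
|\varphi\rangle_{1234}=\alpha|0000\rangle+\beta|1010\rangle+\gamma|0101\rangle-\eta|1111\rangle ,
\label{cluster}
\end{equation}
with $|\alpha|\le|\eta|$ and $|\beta|\le|\gamma|$. The sender Alice holds qubit 1, the controller Bob holds qubits 2 and 3, and the receiver Chika holds qubit 4. The protocol has three steps.
\begin{description}
\item[\bf Step 1] Bob measures his pair in the Bell basis and announces the outcome.
\item[\bf Step 2] Alice couples the input qubit, qubit 1 and an ancilla, and measures the ancilla.
\item[\bf Step 3] With probability $p=2(|\alpha|^2+|\beta|^2)$ the teleportation can be completed exactly. Otherwise Alice regains the input, qubits 1 and 4 are left unentangled, and the parties take a new copy of $|\varphi\rangle$.
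\end{description}
The number of attempts is geometric, so $k$ qubits cost $k/p$ copies on average. We ask how small this mean can be made.

Let $\psi$ be any known finite-dimensional pure state of Alice, Chika and $m\ge0$ controllers $B_1,\dots,B_m$. In each round of a \emph{sequential protocol} the parties receive one copy of $\psi$. They apply a finite sequence of local operations and classical communication (LOCC) to everything they hold, and publicly decide whether to stop. When they stop, Alice's unknown $d$-level state must have reached Chika exactly. Let $N$ be the number of copies used, and let $T_d(\psi)$ be the infimum over protocols of the worst-case value of $\E N$. Logarithms are natural, and $L=\ln d$.

A maximally entangled state $\Phi_d$ of rank $d$ allows exact teleportation \cite{BBCJPW}, and teleporting half of a local $\Phi_d$ creates a shared one. Hence $T_d$ is also the least mean number of copies that gives Alice and Chika an exact $\Phi_d$. We use this form of the problem. A \emph{cut} divides the parties into two groups, with Alice and Chika on opposite sides. Let $H$ be the smallest entanglement entropy of a cut, and assume $H>0$.

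Entanglement concentration \cite{BBPS} and its assisted versions \cite{SVW,HOW,CW} have rate $H$, so the leading term $L/H$ of $T_d$ is not new. The finer results known to us fix the number $n$ of copies in advance. Without controllers, they include the best probability of obtaining $\Phi_d$ \cite{LP,Vidal} and its error exponents \cite{HKMMW}. By the second-order expansion \cite{DL}, a fixed block with a non-flat spectrum needs an excess of at least order $\sqrt L$ copies to succeed with probability near one. If the size of the output may be random, the best mean yield is known \cite{JP}, and its logarithmic and constant terms were studied in \cite{MH}.

The closest work is the streaming protocol of Blume-Kohout, Croke and Gottesman \cite{BCG}. It recycles entanglement and has mean yield $nH-O(\ln n)$. In its on-demand mode the number of pairs read stays in superposition. In a repeat-until-success protocol every request for a new copy is classical, and the measurement behind it consumes entanglement. To our knowledge, the least possible loss in this setting has not been determined, even for $m=0$.

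\section{The proposed sequential controlled teleportation protocol}

In the protocol below, a failed attempt leaves an entangled state that is used in the next attempt. Each attempt uses the truncating filter of \cite{HKMMW}, and the idea of recycling is that of \cite{BCG}. The new ingredients are a Gaussian schedule of filter thresholds and a lower bound for all adaptive protocols.

Let $\lambda_1,\dots,\lambda_r>0$ be the Schmidt weights (squared Schmidt coefficients) of $\psi$ across a cut of entropy $H$. Let $\xi,\xi_1,\xi_2,\dots$ be independent copies of $-\ln\lambda_x$, where $x$ is drawn with probability $\lambda_x$. Then $\E\xi=H$. Put
\[
V=\operatorname{Var}\xi,\qquad S_n=\xi_1+\dots+\xi_n,\qquad Y=1+\sum_{j\ge1}e^{-S_j}.
\]
For $V>0$, the \emph{span} $h$ is the largest $h>0$ such that every $\ln(\lambda_x/\lambda_{x'})$ lies in $h\mathbb Z$. If there is none, the spectrum is \emph{non-lattice} and we set $h=0$. Almost every spectrum with $r\ge3$ is non-lattice. Define
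\begin{equation}
\Lambda(L)=L+\frac12\ln\frac{2\pi eVL}{H^3}+\frac{H^2+V}{2H}-1-\E\ln Y .
\label{Lambda}
\end{equation}

\begin{theorem}\label{t1}
Let $m\ge0$. Suppose that exactly one cut has entropy $H$, and that $V>0$. Then, as $d\to\infty$,
\begin{equation}
-\frac h2-o(1)\le H\,T_d(\psi)-\Lambda(\ln d)\le\frac{3h}2+o(1).
\label{main}
\end{equation}
In particular, $T_d(\psi)=\Lambda(\ln d)/H+o(1)$ for a non-lattice spectrum.
\end{theorem}

\begin{theorem}\label{t2}
Let $m=1$, and suppose that the reduced states $\rho_A$ of Alice and $\rho_C$ of Chika both have entropy $H$. Let $(\xi^A,\xi^C)$ be the joint outcome of the commuting observables $-\ln\rho_A$ and $-\ln\rho_C$ in $\psi$, and let $v=\operatorname{Var}(\xi^A-\xi^C)$. Then
\begin{equation}
H\,T_d(\psi)=\ln d+\sqrt{\frac{v\ln d}{2\pi H}}+o\big(\sqrt{\ln d}\,\big).
\label{tie}
\end{equation}
\end{theorem}

Sections \ref{s:process}--\ref{s:ctrl} prove Theorem \ref{t1}, and Sect.~\ref{s:tie} proves Theorem \ref{t2}. Section \ref{s:cluster} applies both to the state (\ref{cluster}).

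\subsection{The teleportation process}\label{s:process}

Each branch of a protocol is described by an unnormalized vector whose squared norm is the probability of that branch. For a bipartite vector $\chi$ with Schmidt weights $\mu_x$, put
\[
G_\chi(t)=\sum_x\min(\mu_x,t).
\]
The \emph{filter with threshold $t>0$} is Alice's two-outcome measurement
\[
F_0=\sum_x\sqrt{\min(1,t/\mu_x)}\,|x\rangle\langle x|,\qquad F_1=\sqrt{1-F_0^2},
\]
in her Schmidt basis. Outcome 1 leaves the weights $(\mu_x-t)_+$, where $y_+=\max(y,0)$. Outcome 0 has probability $G_\chi(t)$ and leaves the weights $\min(\mu_x,t)$. If
\begin{equation}
G_\chi(t)\ge dt,
\label{adm}
\end{equation}
these are at most $1/d$ after normalization. Nielsen's theorem \cite{Nielsen} then converts the state to $\Phi_d$ with certainty.

Let $I=\{n_0,\dots,n_1\}$ be the set of integers with $|n-L/H|\le L^{3/5}$. Put $s^2=VL/H^3$ and
\[
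f_n=\frac{e^{-(n-L/H)^2/(2s^2)}}{\sqrt{2\pi}\,s},\qquad
g_n=\max\bigg\{f_n,\ \frac{e^{-L^{6/5}/(2s^2)}}{\sqrt{2\pi}\,s}\bigg\}.
\]
Thus $g_n=f_n$ on $I$. Fix $\varepsilon>0$ and choose the thresholds
\begin{equation}
t_n=e^{-h-\varepsilon}g_n/d\quad(n\in I),\qquad t_n=0\quad(n\notin I).
\label{thr}
\end{equation}
One \emph{run} of the protocol goes as follows.
\begin{description}
\item[\bf Step 1] The parties collect $n_0$ copies. Each controller passes his shares to Alice or to Chika, according to his side of the minimum cut. Section \ref{s:ctrl} shows how to do this by LOCC and keep the final output exact. Until then the protocol is analysed for $m=0$.
\item[\bf Step 2] In round $n\in I$, Alice applies the filter with threshold $t_n$ to the joint state of all $n$ copies, and announces the outcome.
\item[\bf Step 3] On outcome 0, Alice and Chika convert their state to $\Phi_d$ and teleport the input.
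\item[\bf Step 4] On outcome 1, the input has not been touched. If $n<n_1$, the parties keep their state, add a new copy and return to Step 2. If $n=n_1$, they start a new run.
\end{description}

Put $W_n^\circ=\sum_{j\le n}t_je^{S_j}$, and regard $S_n$ and $W^\circ_n$ as functions of the Schmidt string $x_1\dots x_n$. If there is no success up to round $n$, this string has weight $e^{-S_n}(1-W_n^\circ)_+$. This follows by induction from
\[
\big(e^{-S_n}(1-W^\circ_{n-1})_+-t_n\big)_+=e^{-S_n}(1-W^\circ_n)_+ .
\]
Summing over strings gives
\begin{equation}
\Pr(\text{no success up to round }n)=\E(1-W_n^\circ)_+ .
\label{surv}
\end{equation}
Condition (\ref{adm}), which Step 3 needs, becomes
\begin{equation}
\E\min\{t_ne^{S_n},(1-W^\circ_{n-1})_+\}\ge dt_n\qquad(n\in I).
\label{adm2}
\end{equation}
It is verified for large $d$ in Sect.~\ref{s:mean}.

\subsection{A bound for all sequential protocols}

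Every protocol obeys an inequality of the same form as (\ref{surv}).

\begin{lemma}\label{l1}
Take any sequential protocol that produces $\Phi_d$, with any number of controllers, and let $q_j=\Pr(N=j)$. Then for all $n\ge0$,
\begin{equation}
\Pr(N>n)\ge\E\Big(1-\frac1d\sum_{j=1}^nq_je^{S_j}\Big)_+ .
\label{conv}
\end{equation}
\end{lemma}

\begin{proof}
Join the parties on each side of the cut. Refine all measurements so that each outcome has one Kraus operator, and discard nothing. This does not change $N$.

By the Eckart--Young theorem,
\[
G_\chi(t)=\min_{\chi'}\big\{\|\chi-\chi'\|^2+t\rk\chi'\big\},
\]
where $\rk$ is the Schmidt rank. Let $K_i$ be product operators with $\sum_iK_i^\dagger K_i\le1$. They do not increase the rank, so using $K_i\chi'$ as a trial vector for $K_i\chi$ gives
\begin{equation}
\sum_iG_{K_i\chi}(u_i)\le G_\chi\Big(\sum_iu_i\Big)\qquad(u_i\ge0).
\label{mono}
\end{equation}
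Also $\min(\mu\lambda_x,t)=\lambda_x\min(\mu,t/\lambda_x)$, so
\begin{equation}
G_{\chi\otimes\psi}(t)=\E\,G_\chi(te^{\xi}).
\label{tens}
\end{equation}

Let $\chi_\omega$ run over the branches that have not stopped after round $n$, and define
\[
\Gamma_n(t)=\max\Big\{\sum_\omega G_{\chi_\omega}(u_\omega):\ u_\omega\ge0,\ \sum_\omega u_\omega\le t\Big\}.
\]
Then $\Gamma_0(t)=\min(1,t)$ and $\Gamma_n(0)=0$. Give these branches the thresholds that attain $\Gamma_n(t)$. A branch that stops in round $n$ with probability $\pi$ has a factor $\Phi_d$, so all its weights are at most $\pi/d$. Give it the threshold $\pi/d$, at which $G=\pi$. The thresholds now sum to at most $t+q_n/d$.

Group the branches by their parent in round $n-1$, and apply (\ref{mono}) and (\ref{tens}) to each group. This gives
\[
\Gamma_n(t)+q_n\le\E\,\Gamma_{n-1}\big((t+q_n/d)e^{\xi_n}\big).
\]
Iteration from $t=0$ yields $\sum_{j\le n}q_j\le\E\min(1,d^{-1}\sum_{j\le n}q_je^{S_j})$, which is (\ref{conv}). \qed
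\end{proof}

\subsection{The mean number of copies}\label{s:mean}

Both (\ref{surv}) and (\ref{conv}) will be compared with one auxiliary process. Let $U$ be uniform on $[0,h]$ and independent of the $\xi_j$, with $U=0$ if $h=0$. For a fixed real $c$, put
\[
w_n=g_ne^{S_n+U+c-L},\qquad W_n=\sum_{j=1}^nw_j,\qquad \sigma=\min\{n:W_n\ge1\}.
\]
The sum $W_n$ resembles the Shiryaev--Roberts statistic, and constants like those in (\ref{Lambda}) are familiar from nonlinear renewal theory \cite{LS,Pollak}. We need estimates for each single round, so we derive them directly.

\begin{lemma}\label{l2}
As $L\to\infty$, the following hold.
\begin{description}
\item[\rm(a)] $\E\min\{w_n,(1-W_{n-1})_+\}=(1+o(1))g_n$, uniformly for $n\in I$.
\item[\rm(b)] $\E[w_n(\sigma-n)_+]=(1/H+o(1))g_n$, uniformly for $n\in I$. The upper bound holds uniformly for all $n\ge1$.
\item[\rm(c)] $H\,\E\sigma=\Lambda(L)+1-c-h/2+o(1)$.
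\end{description}
\end{lemma}

\begin{proof}
\emph{Rough bounds.} There are constants with $0<a\le\xi\le b$. Uniformly in $n$ we have $|\ln g_n|=O(L^{1/5})$ and $|\ln(g_{n+1}/g_n)|=O(L^{-2/5})$. So for large $L$, $w_1<1$ and
\begin{equation}
e^{a/2}\le w_{n+1}/w_n\le e^{2b}.
\label{growth}
\end{equation}
Hence $W_n=O(w_n)$, $\ln w_\sigma=O(1)$ and $S_\sigma=L+O(L^{1/5})$. It follows that $\sigma=O(L)$. Hoeffding's inequality for $S_{n_0}$ and $S_{n_1}$ gives
\begin{equation}
\Pr(\sigma\notin I)+\E\min(1,W_{n_0-1})\le e^{-\Omega(L^{1/5})}.
\label{tails}
\end{equation}

\emph{Local limit.} We use the local limit theorem for moderate deviations \cite{Richter,Stone}, see also \cite[Ch.~9]{Borovkov}. For a fixed bounded interval $\mathcal J$, uniformly in $|y-nH|\le n^{5/8}$,
\[
\Pr(S_n+U\in y+\mathcal J)=(1+o(1))\frac{|\mathcal J|}{\sqrt{2\pi nV}}\,e^{-(y-nH)^2/(2nV)} .
\]
For $h=0$ this is the non-lattice theorem. For $h>0$ it follows from the lattice theorem, since $U$ spreads each atom over one lattice cell. Now fix $M\ge1$ and an integer $l\ge0$. Uniformly for $|n-L/H|\le ML^{3/5}$ and $|y-L|\le2L^{1/4}$, we obtain
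\begin{equation}
\Pr(S_{n-l}+U\in y+\mathcal J)=(1+o(1))\,|\mathcal J|\,f_n/H .
\label{llt}
\end{equation}
Indeed $nV=H^2s^2(1+O(L^{-2/5}))$, and the two Gaussian exponents differ by $O(L^{-3/20})$.

Let $L\to\infty$ with any choice of $n=n(L)$ in this range. Extend $(\xi_j)$ to an i.i.d.\ sequence indexed by $\mathbb Z$, with law $P$ on a compact product space. Put $x_n=\ln w_n$ and $z^{(n)}=(\xi_{n+j})_{j\in\mathbb Z}$. Condition on $\xi_{n-l+1},\dots,\xi_{n+l}$ and apply (\ref{llt}). This shows that $H/f_n$ times the law of $(x_n,z^{(n)})$ converges to $dx\otimes P$ on products of bounded intervals and cylinder sets. It therefore converges vaguely.

For a sequence $z$, define $\hat S_0=0$, $\hat S_j-\hat S_{j-1}=z_j$, and $Y_j(z)=\sum_{i\le j}e^{\hat S_i}$. Each $Y_j$ is continuous and positive. The series converges geometrically and $g_n$ varies slowly. So for fixed $j$, uniformly over outcomes,
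\begin{equation}
W_{n+j}=(1+o(1))\,e^{x_n}Y_j(z^{(n)}).
\label{approx}
\end{equation}
Under $P$, $Y_0$ is distributed as $Y$. Also $Y_{-1}=e^{-z_0}Y'$, where $Y'$ is distributed as $Y$ and is independent of $z_0$.

Consider the four variables
\begin{align*}
Z_1&=\one\{\sigma=n\}=\one\{W_{n-1}<1\le W_n\},\qquad Z_2=x_nZ_1,\\
Z_3&=\min\{w_n,(1-W_{n-1})_+\}=\min(1,W_n)-\min(1,W_{n-1}),\\
Z_4&=w_n(\sigma-n)_+=e^{x_n}\sum_{j\ge0}\one\{W_{n+j}<1\}.
\end{align*}
By (\ref{growth}) they vanish for $x_n>2b$ and are $O(e^{x_n/2})$. Apply (\ref{llt}) to unit intervals of $x_n$ down to $-L^{1/4}$. For fixed $\bar x>0$, the event $x_n<-\bar x$ then contributes
\[
O(e^{-\bar x/2}f_n)+O(e^{-L^{1/4}/2})
\]
to each expectation, and the last term is $o(f_n)$. On $|x_n|\le\bar x$ only boundedly many $j$ matter. There the functions obtained by substituting (\ref{approx}) are bounded, and they are continuous outside the null set $\bigcup_j\{e^xY_j=1\}$. We may thus let $L\to\infty$ and then $\bar x\to\infty$. Integration over $x$ gives
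\begin{align}
\frac H{f_n}\E Z_1,\ \frac H{f_n}\E Z_3&\to\E\ln\frac{Y_0}{Y_{-1}}=H,\label{z1}\\
\frac H{f_n}\E Z_2&\to\frac12\E\big[\ln^2Y_{-1}-\ln^2Y_0\big]=\frac{H^2+V}2-H\,\E\ln Y,\label{z2}\\
\frac H{f_n}\E Z_4&\to\sum_{j\ge0}\E\frac1{Y_j}=\sum_{j\ge0}\E\frac{e^{\hat S_{-j}}}{Y_0}=1.\label{z4}
\end{align}
The last line uses the shift invariance of $P$. Since $n(L)$ was arbitrary, these limits are uniform.

\emph{Parts (a) and (b).} We have $f_n\le g_n$, with equality on $I$. So (\ref{z1}) proves (a), and (\ref{z4}) proves (b) for $|n-L/H|\le ML^{3/5}$. For all other $n$,
\[
\E Z_4=O\big(e^{-L^{1/4}/2}+\Pr(|S_n-L|\le2L^{1/4})\big).
\]
As $S_n$ increases with $n$, Hoeffding's inequality at the two ends of the range bounds this probability by $e^{-\Omega(M^2L^{1/5})}$. For large $L$ the implied constant does not depend on $M$. Since $g_n\ge e^{-O(L^{1/5})}$, a large fixed $M$ gives $\E Z_4=o(g_n)$.

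\emph{Part (c).} By Wald's identity,
\[
H\,\E\sigma=\E S_\sigma=L-c-h/2-\E\ln g_\sigma+\E\ln w_\sigma .
\]
From (\ref{tails}) and (\ref{z1}),
\[
-\E\ln g_\sigma=\frac12\ln(2\pi s^2)+(1+o(1))\sum_{n\in I}f_n\frac{(n-L/H)^2}{2s^2}+o(1),
\]
and the sum tends to $1/2$. From (\ref{tails}) and (\ref{z2}), $\E\ln w_\sigma$ tends to $(H^2+V)/(2H)-\E\ln Y$. Adding the terms gives (c). \qed
\end{proof}

\paragraph{The lower bound in (\ref{main}).} Take $c=0$, so that $e^{S_j}/d\le w_j/g_j$. Sum (\ref{conv}) over $n\ge0$ and use $y_+\ge y\one\{n<\sigma\}$. For every protocol,
\[
\E N\ge\E\sigma-\sum_{j\ge1}\frac{q_j}{g_j}\,\E[w_j(\sigma-j)_+]\ge\E\sigma-\frac1H-o(1),
\]
by Lemma \ref{l2}(b). The error term does not depend on the protocol. Part (c) now gives $HT_d\ge\Lambda(L)-h/2-o(1)$, for every $m$.

\paragraph{The upper bound in (\ref{main}) for $m=0$.} First take $c=-h-\varepsilon$. On $I$ we have $w_n=e^Ut_ne^{S_n}$, so $t_ne^{S_n}\ge e^{-h}w_n$ and $W^\circ_{n-1}\le W_{n-1}$. By Lemma \ref{l2}(a), the left side of (\ref{adm2}) is at least $e^{-h}(1-o(1))g_n$. This exceeds $dt_n$ for large $d$, so Step 3 is valid in every round.

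Next take $c=-2h-\varepsilon$. Now $w_n\le t_ne^{S_n}$ on $I$, so for $n\le n_1$,
\[
(1-W^\circ_n)_+\le(1-W_n)_++\min(1,W_{n_0-1}).
\]
By (\ref{surv}) and (\ref{tails}), a run fails with probability $e^{-\Omega(L^{1/5})}$. Its mean length is at most
\begin{align*}
\sum_{n\ge0}\E(1-W_n)_++o(1)&=\E\sigma-\sum_{j\ge1}\E[w_j(\sigma-j)_+]+o(1)\\
&\le\frac{\Lambda(L)+3h/2+\varepsilon}H+o(1).
\end{align*}
Here we used Lemma \ref{l2}(b), (c) and $\sum_{j\in I}g_j\to1$. The runs are independent, so $\E N$ is this mean length divided by the success probability of a run. The division adds $o(1)$. Since $\varepsilon$ was arbitrary, the upper bound follows.

\subsection{The operations of the controllers}\label{s:ctrl}

Let $B_1,\dots,B_l$ be the controllers on Alice's side of the unique minimum cut, and let $R$ be the whole of the other side. Moving a nonempty set $J$ of these controllers across gives a different cut. Hence the von Neumann entropies satisfy
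\begin{equation}
H(B_JR)>H(R)\qquad(\emptyset\ne J\subseteq\{1,\dots,l\}).
\label{gap}
\end{equation}
The next lemma is multiparty state merging \cite{HOW} with an exponentially small error. We include a proof, which follows the telescoping argument of Colomer and Winter \cite{CW}.

\begin{lemma}\label{l3}
There is $\theta>0$ such that LOCC on Alice's side of $\psi^{\otimes n}$ achieves the following, up to trace distance $e^{-\Omega(n)}$. The shares of $B_1,\dots,B_l$ are moved to Alice, and each of these controllers also shares a state $\Phi_Q$ with her, where $Q=2^{\lceil\theta n\rceil}$.
\end{lemma}

\begin{proof}
Controller $i$ embeds his $n$ shares in $\mathbb C^Q\otimes\mathbb C^{D_i/Q}$, applies a Haar random unitary, and measures the second factor. Call this channel $\mathcal T_i$. Let $\mathcal D_i$ replace its input by the maximally mixed state, and put $\Delta_i=\mathcal T_i-\mathcal D_i$ and $\Delta_J=\bigotimes_{i\in J}\Delta_i$. Expanding $\bigotimes_i(\mathcal D_i+\Delta_i)$ gives
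\begin{equation}
\Big\|\Big(\bigotimes_i\mathcal T_i-\bigotimes_i\mathcal D_i\Big)\big(\rho_{B_1\dots B_lR}^{\otimes n}\big)\Big\|_1\le\sum_{J\ne\emptyset}\big\|\Delta_J\big(\rho_{B_JR}^{\otimes n}\big)\big\|_1 .
\label{dec}
\end{equation}
In the Hilbert--Schmidt inner product, $\Delta_i^\dagger\Delta_i$ projects onto a subspace of dimension $D_iQ-1$ of the traceless operators. By Schur's lemma its mean has norm $(D_iQ-1)/(D_i^2-1)\le Q/D_i$. Hence $\E\|\Delta_J(X)\|_2^2\le\|X\|_2^2\prod_{i\in J}Q/D_i$ for every operator $X$.

Let $\Pi_R$ and $\Pi_J$ be the $\theta$-typical projectors of $\rho_R^{\otimes n}$ and $\rho_{B_JR}^{\otimes n}$. Put $X=\Pi_R\Pi_J\rho_{B_JR}^{\otimes n}\Pi_J\Pi_R$. By Hoeffding's inequality and the gentle measurement lemma, $X$ is within $e^{-\Omega(n)}$ of $\rho_{B_JR}^{\otimes n}$ in trace norm. The map $\Delta_J$ increases this error by a factor of at most $2^l$. By the Cauchy--Schwarz inequality,
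\[
\big(\E\|\Delta_J(X)\|_1\big)^2\le Q^{l}\,(\rk\Pi_R)\,\|X\|_2^2\le Q^le^{n(H(R)-H(B_JR)+2\theta)} .
\]
For small $\theta$ this is $e^{-\Omega(n)}$, by (\ref{gap}). Fix unitaries for which (\ref{dec}) is $e^{-\Omega(n)}$.

On average over the outcomes, the $l$ unmeasured registers are then exponentially close to being maximally mixed and independent of $R$, with $R$ in the state $\rho_R^{\otimes n}$. For each outcome Alice holds the purification. By Uhlmann's theorem, an isometry of hers produces the stated target with mean error $e^{-\Omega(n)}$. \qed
\end{proof}

To finish the proof of Theorem \ref{t1}, use the run of Sect.~\ref{s:process} designed for the slightly larger dimension $d'=\lceil d(1+1/L)\rceil$. Note that $\Lambda(\ln d')=\Lambda(L)+o(1)$. In Step 1, apply Lemma \ref{l3} to the first $n_0$ copies, on Alice's side and then on Chika's side. Each controller gains $\Omega(L)$ Bell pairs. These suffice to teleport his shares of the remaining $O(L^{3/5})$ copies as they arrive.

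Extend each operation of the ideal run arbitrarily outside the support of the ideal state. The length, success flag and output of the real run are jointly within trace distance $\delta=e^{-\Omega(L)}$ of the ideal ones. The mean length therefore changes by $O(L\delta)=o(1)$.

It remains to make the output exact. Implement all operations with recorded, fully refined outcomes. After a success, measure and announce everything except the two $d'$-level output registers. These are then in a \emph{known pure} state $\chi$, and
\[
\E\big[\one\{\text{success}\}\,(1-|\langle\Phi_{d'}|\chi\rangle|^2)\big]\le\delta .
\]
By Markov's inequality, outside an event of probability $\sqrt\delta$ the state $\chi$ is within trace distance $\delta^{1/4}$ of $\Phi_{d'}$. Alice's reduced state is then at least that close to maximally mixed, so for large $d$,
\[
G_\chi(1/d')\ge1-\delta^{1/4}\ge d/d' .
\]
By (\ref{adm}), one more filter with threshold $1/d'$ gives exactly $\Phi_d$ with probability at least $1-\delta^{1/4}$. In every other case the parties start a new run. A run still fails with probability $e^{-\Omega(L^{1/5})}$, so the upper bound of Sect.~\ref{s:mean} is unchanged. This proves Theorem \ref{t1}.

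\subsection{Two cuts of equal entropy}\label{s:tie}

We now prove Theorem \ref{t2}. Square-root corrections from two competing cuts are known for entropies of random tensor networks \cite{CLPWW}, and the mechanism here is similar.

Let $(S^A_n,S^C_n)$ be the sum of $n$ independent copies of $(\xi^A,\xi^C)$. Let $\tau_A$ and $\tau_C$ be the first times at which the two sums reach a level $u$, and put $\tau(u)=\max(\tau_A,\tau_C)$. The increments are bounded and positive, so $\tau(u)=O(u)$. By Wald's identity, $\E\tau_A$ and $\E\tau_C$ both equal $u/H+O(1)$.

The central limit theorem for first passage times \cite{Gut} rests on the approximation
\[
\tau_A=u/H-(S^A_{\lfloor u/H\rfloor}-u)/H+o(\sqrt u)\quad\text{in probability},
\]
and the same holds for $\tau_C$. Hence $(\tau_A-\tau_C)/\sqrt u$ tends in law to a centred Gaussian of variance $v/H^3$. It is uniformly integrable by Hoeffding's inequality. Since $2\tau(u)=\tau_A+\tau_C+|\tau_A-\tau_C|$,
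\begin{equation}
H\,\E\tau(u)=u+\sqrt{vu/(2\pi H)}+o(\sqrt u).
\label{max}
\end{equation}

\paragraph{Upper bound.} Put $u=L+5\ln L$ and use the following run.
\begin{description}
\item[\bf Step 1] In each round Alice makes the two-outcome projective test of $S^A_n\ge u$, until it is passed. Chika does the same for $S^C_n\ge u$. All these tests commute, so this step uses $\tau(u)$ copies. Let $\pi_{ij}$ be the probability of $(\tau_A,\tau_C)=(i,j)$. Alice's projector selects eigenvalues of $\rho_A^{\otimes n}$ that are at most $e^{-u}$, and Chika's projector can only decrease Alice's unnormalized reduced operator. The same holds with the roles exchanged. So both normalized reduced states have norm at most $e^{-u}/\pi_{ij}$.
\item[\bf Step 2] Write the normalized state in Schmidt form between Bob and the others, as $\sum_{l=1}^DM_l\otimes|l\rangle$. Here the $M_l$ are orthogonal vectors of Alice and Chika, viewed as matrices. Bob measures the POVM with elements $4^{-D}|z\rangle\langle z|$, where $|z\rangle=\sum_l\bar z_l|l\rangle$ and each $z_l$ is a fourth root of unity. The outcome is uniform, and it leaves the unit vector $X=\sum_lz_lM_l$. Averaging over $z$ gives
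\[
\E\tr(XX^\dagger)^2\le\tr\Big(\sum_lM_lM_l^\dagger\Big)^2+\tr\Big(\sum_lM_l^\dagger M_l\Big)^2\le\frac{2e^{-u}}{\pi_{ij}} .
\]
\item[\bf Step 3] Put $t=1/(2d)$. If $G_X(t)\ge1/2$, then (\ref{adm}) holds and Alice applies the filter. Otherwise the run fails. In both cases the failure probability is at most $2(1-G_X(t))$. This is at most $d\tr(XX^\dagger)^2$, because $(\mu-t)_+\le\mu^2/(4t)$.
\end{description}
There are $O(L^2)$ pairs $(i,j)$, so a run fails with probability $O(L^2de^{-u})=O(L^{-3})$. Restarting after a failure gives $T_d\le\E\tau(L+5\ln L)+o(1)$.

\paragraph{Lower bound.} Put $u=L-2\ln L$. Let $\Pi_A$ and $\Pi_C$ project onto $S_n^A<u$ and $S^C_n<u$. Each has rank at most $e^u=d/L^2$. The vector $\psi'=(1-\Pi_A)(1-\Pi_C)\psi^{\otimes n}$ has squared norm $\Pr(\tau(u)\le n)$.

Refine the first $n$ rounds of any protocol, and measure out everything except the output. A successful branch of probability $\pi$ has an operator $K=K_A\otimes\langle b|\otimes K_C$ with $K\psi^{\otimes n}=\sqrt\pi\,\Phi_d$. The vector $K(\psi^{\otimes n}-\psi')$ has Schmidt rank at most $2d/L^2$. By the Eckart--Young theorem, $\|K\psi'\|^2\ge\pi(1-2/L^2)$. Summing over the successful branches gives
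\[
\Pr(N\le n)\le\Pr(\tau(u)\le n)+2/L^2 .
\]
Since $\tau(u)=O(L)$, summing over $n$ gives $T_d\ge\E\tau(L-2\ln L)-o(1)$. Together with (\ref{max}), the two bounds prove Theorem \ref{t2}.

\subsection{The four-qubit cluster state}\label{s:cluster}

For the state (\ref{cluster}) with $0<p<1$, put $\nu=p/2$ and $\bar\nu=1-\nu$. Chika's weights are $\nu$ and $\bar\nu$. Alice's weights are $|\alpha|^2+|\gamma|^2$ and $|\beta|^2+|\eta|^2$, and both are at least $\nu$. So the cut that isolates Chika is minimal, with
\[
H=-\nu\ln\nu-\bar\nu\ln\bar\nu,\qquad h=\ln(\bar\nu/\nu),\qquad V=\nu\bar\nu h^2 .
\]
The reduced state of qubits 1 and 4 is separable, so Bob's help is needed however many copies are used.

\paragraph{One qubit.} Keep only the most likely Schmidt string in (\ref{conv}). Then
\[
\Pr(N>n)\ge\bar\nu^{\,n}-\frac1d\sum_{j\le n}q_j\bar\nu^{\,n-j}.
\]
Summing over $n$ gives $T_d\ge(1-1/d)/\nu$. Hence $T_2=1/p$, and the protocol of \cite{Zhang} is optimal for a single qubit.

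\paragraph{Many qubits.} The law of $Y$ is the unique fixed point of the random contraction $Y\mapsto1+e^{-\xi}Y$. The maps $y\mapsto1+\nu y$ and $y\mapsto1+\bar\nu y$ send $[1/\bar\nu,1/\nu]$ onto $[1/\bar\nu,2]$ and $[2,1/\nu]$. These pieces have relative lengths $\nu$ and $\bar\nu$, so $Y$ is uniform on $[1/\bar\nu,1/\nu]$. Therefore
\begin{equation}
\Lambda(L)=L+\frac12\ln\frac{2\pi eVL}{H^3}+\frac{H^2+V}{2H}-\frac{\nu\ln\bar\nu-\bar\nu\ln\nu}{\bar\nu-\nu}.
\label{Lc}
\end{equation}
There are three cases.

(I) $|\alpha|<|\eta|$ and $|\beta|<|\gamma|$. The minimum cut is unique, and Theorem \ref{t1} gives
\begin{equation}
T_{2^k}(\varphi)=\frac{\ln2}H\,k+\frac{\ln k}{2H}+c_k ,
\label{final}
\end{equation}
where $c_k$ is bounded. Table \ref{tab} evaluates the formulas for three values of $p$.

(II) $|\beta|=|\gamma|>0$ or $|\alpha|=|\eta|>0$. The cuts tie, and (\ref{tie}) holds with $v=2|\beta|^2h^2$ or $v=2|\alpha|^2h^2$, respectively.

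(III) $\beta=\gamma=0$ or $\alpha=\eta=0$. Bob's Bell measurement always leaves a pair with weights $\nu$ and $\bar\nu$. The upper bound for $m=0$ and the general lower bound then give (\ref{final}) again.

In every case $H>p\ln2$, by strict concavity of the entropy. Long messages therefore cost less than the $k/p$ copies of \cite{Zhang}.

\begin{table}[htbp]
\caption{Mean number of cluster states for $k$ qubits in case (I), from (\ref{main}) and (\ref{Lc}). The coefficients are rounded}
\label{tab}
\centering
\begin{tabular}{c|c|c|c}
\hline
$p$ & Protocol of \cite{Zhang} & Optimum (\ref{final}) & Limit points of $c_k$ lie in\\
\hline
0.1 & $10k$ & $3.492k+2.519\ln k+c_k$ & $[-1.5,\ 28.3]$\\
0.5 & $2k$ & $1.233k+0.889\ln k+c_k$ & $[-1.2,\ 2.8]$\\
0.8 & $1.25k$ & $1.030k+0.743\ln k+c_k$ & $[-2.1,\ -0.8]$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

The protocol of \cite{Zhang} uses the fewest cluster states on average for one qubit, but not for a long message. The proposed protocol also has unit fidelity and leaves the input intact after a failure, and it reuses the entanglement left by each failed attempt. For a unique minimum cut with a non-flat spectrum, its mean cost exceeds the entropy bound $(\ln d)/H$ by $(\ln\ln d)/(2H)+O(1)$ copies. No adaptive LOCC protocol avoids this excess. For non-lattice spectra the two bounds agree up to $o(1)$. For one controller and tied cuts with $v>0$, the excess has order $\sqrt{\ln d}$, with the coefficient in (\ref{tie}).

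The theorems are asymptotic in $d$, and the protocols use quantum memory and collective local operations. Two questions are left open. For lattice spectra, which include that of the cluster state, the bounded term is only confined to an interval of $2h/H$ copies. Tied minimum cuts with two or more controllers are not treated.

\end{document}
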